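# A universal scaling limit for hedging prices under arbitrary trading costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Kusuoka's scaling limit of hedging prices exists for every nonnegative, locally bounded function of the trade size taken as the trading cost. No convexity, continuity or growth condition on the cost is needed. The number of assets is arbitrary, the tree may be incomplete, the payoff may be path dependent, and the criterion may be superreplication or exponential utility. The limit is a nonlinear expectation whose generator is the long-run cost of hedging a quadratic claim. As applications, we identify the multi-asset limit for proportional costs of any size and answer Bank and Dolinsky's question on fixed costs with nonconvex payoffs. For quadratic costs and bounded payoffs, we also prove the upper bound left open by Bank, Dolinsky and Gökay.

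## 1. Introduction

Kusuoka [K] showed that binomial superreplication prices with proportional costs of order $n^{-1/2}$ converge to what is now called a $G$-expectation. The strongest later results that we know treat one friction at a time.

* **Several assets.** Bank, Dolinsky and Perkkiö [BDP] treat proportional costs on complete simplex trees, under an assumption restricting the size of the costs. They show that their formula fails without this assumption, and do not identify the limit in that case. Grépat and Kabanov [GK] give a set-valued version for the same type of tree.
* **Convex costs, one asset.** Binomial models are treated in [GS, DS], and with transient impact in [BD2]. Bank, Dolinsky and Gökay [BDG] allow uncertain step sizes but truncate the marginal cost. They state the upper bound without truncation as an open problem.
* **Fixed costs, one asset.** Bank and Dolinsky [BD1] treat convex functions of the terminal price in a binomial model. They state the case of nonconvex payoffs as an open question.
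* **Exponential utility.** Dolinsky and Zhang [DZ] treat frictionless trinomial models with risk aversion of order $n$.

These proofs rest on convexity of the costs or of the payoff. We prove one limit theorem that uses neither. Its main ingredient is an estimate showing that, for any cost function, a quadratic claim can be hedged near-optimally with bounded tracking error.

Our costs depend only on the money amounts in the current trade. Costs with memory or with further state dependence, which some of the papers above allow, are not covered. For superlinear costs we treat only bounded payoffs.

We borrow the discounted cell problem from homogenization theory (see [ST] for its use with transaction costs) and half-relaxed limits from [BS]. The penalty in Section 5 is in the spirit of Zhou's gauge for the supremum norm [Z].

## 2. Model and results

Throughout, $|\cdot|$ is the Euclidean or operator norm, $\|\cdot\|$ is the supremum norm, and $\circ$ is the coordinatewise product. Logarithms and exponentials act coordinatewise.

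### The market

There are three data.

1. A compact set of **moves** $E\subset\mathbb R^d$ with $0$ in the interior of its convex hull. Put $R=\max_E|\xi|$. There is $r>0$ such that every $w\in\mathbb R^d$ has an *adverse move* $\xi^w\in E$ with
$$-w\cdot \xi^w\ge r|w|.\tag{2.1}$$
2. A **cost function**, meaning any $c:\mathbb R^d\to[0,\infty)$ that is bounded on bounded sets and has $c(0)=0$.
3. A monotone **risk functional** $\rho$ on the bounded functions on $E$. We require $\rho(f+a)=\rho(f)+a$ for constants $a$, and $\sup f-\kappa_0\le\rho(f)\le\sup f$ for some $\kappa_0<\infty$.

For bounded $Z(\xi_1,\dots,\xi_N)$, let $\rho^{(N)}[Z]$ be the result of applying $\rho$ to the variables $\xi_N,\dots,\xi_1$ in turn.

Put $\varepsilon=n^{-1/2}$, with $n$ large. Prices start at a fixed $S_0\in(0,\infty)^d$ and follow
$$S_{k+1}=S_k\circ(1+\varepsilon e_n(\xi_{k+1})),\qquad \xi_{k+1}\in E,$$
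where $e_n(\xi)\to\xi$ uniformly on $E$. This covers both simple and logarithmic returns. Write $X_k=\log S_k$.

A strategy consists of bounded share holdings $\gamma_k(\xi_1,\dots,\xi_k)$, $0\le k<n$, with $\gamma_{-1}=0$. No measurability is required. The trade at date $k$ costs
$$\varepsilon^2c_n\big(S_k\circ(\gamma_k-\gamma_{k-1})/\varepsilon\big),$$
where the $c_n$ are cost functions converging to $c$ uniformly on bounded sets. A final trade to $\gamma_n=0$ may be charged or not. Our results hold under either convention.

The choices $c_n(u)=\lambda|u|$, $\lambda|u|^2$ and $\kappa1_{u\ne0}$ give the usual scalings. Trading a money amount $\beta\ne0$ then costs $\lambda|\beta|/\sqrt n$, $\lambda|\beta|^2$ and $\kappa/n$, respectively.

Interpolate $S$ linearly to a path on $[0,1]$. The price of a payoff $F$ is
$$V_n(F)=\inf_\gamma\frac1n\rho^{(n)}\Big[n\Big(F(S)-\sum_{k<n}\gamma_k\cdot(S_{k+1}-S_k)+\text{total cost}\Big)\Big].$$
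For $\rho=\sup$ this is the superreplication price. For finite $E$ and $\rho(f)=\alpha^{-1}\log\sum p_\xi e^{\alpha f(\xi)}$, with probabilities $p_\xi>0$, it is the exponential certainty equivalent with risk aversion $\alpha n$.

### The generator

Let $Y_i=\xi_1+\dots+\xi_i$. For a symmetric matrix $H$ and a bounded adapted sequence $y_0,\dots,y_{N-1}$, set
$$\Lambda_N^H(y)=\tfrac12Y_N\cdot HY_N-\sum_{i=0}^{N-1}y_i\cdot\xi_{i+1}+\sum_{i=1}^{N-1}c(y_i-y_{i-1}),$$
and let $a_N(H)=\inf_y\rho^{(N)}[\Lambda_N^H(y)]$.

**Theorem 1.** *The limit $G(H)=\lim_N a_N(H)/N$ exists and is finite. For $H$ in a bounded set there is a constant $C$ such that, for every $N$:*

*(i) $|a_N(H)-NG(H)|\le C$;*

*(ii) some $y$ satisfies $|y_i-HY_i|\le C$ for all $i$, and $\rho^{(N)}[\Lambda_N^H(y)]\le NG(H)+C$.*

*The function $G$ is nondecreasing and locally $\frac12$-Hölder continuous. If $c$ is Lipschitz, the strategy in (ii) can be taken Borel.*

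### The limit

For a function $\varphi(t,x)$ of time and log-price, put
$$H_\varphi=D^2\varphi-\operatorname{diag}(D\varphi),\qquad \mathcal L\varphi=\partial_t\varphi+G(H_\varphi).$$
In price variables, $\mathcal Lu=0$ is the nonlinear Black–Scholes equation $\partial_tU+G\big((s_is_j\partial_{ij}U)_{ij}\big)=0$.

The nonlinearity is continuous, degenerate elliptic, and independent of $(t,x,u)$. So for bounded uniformly continuous terminal data $g$, comparison holds among bounded viscosity sub- and supersolutions, and there is a unique bounded uniformly continuous solution [GGIS, CIL]. Let $P_tg$ be its value at time $t$ before maturity. Then $(P_t)$ is a monotone semigroup commuting with translations and with addition of constants.

Call $F$ **regular** if $f(x)=F(e^x)$ is bounded and uniformly continuous on $C([0,1];\mathbb R^d)$. Let $v_m(y_0,\dots,y_m)$ be the value of $f$ on the polygon through the points $(j/m,y_j)$. Define recursively
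$$v_j(y_0,\dots,y_j)=P_{1/m}[v_{j+1}(y_0,\dots,y_j,\cdot)](y_j),\qquad \mathcal E_m(F)=v_0(X_0).$$

**Theorem 2 (main theorem).**

*(a) For every regular $F$, the following limits exist and agree:*
$$\lim_{n\to\infty}V_n(F)=\lim_{m\to\infty}\mathcal E_m(F)=:\mathcal E(F).$$
*In particular, if $F=g(\log S(1))$, then $\mathcal E(F)=P_1g(X_0)$.*

*(b) Suppose that $c_n(u+v)\le c_n(u)+C_*(1+|v|)$ for all $n,u,v$. Then $V_n(F)$ converges for every continuous $F$ with $|F(S)|\le C(1+\|S\|^p)$. Its limit is $\lim_j\mathcal E(F_j)$ for any regular $F_j$ that share a polynomial bound and converge to $F$ uniformly on compact sets of positive paths.*

### Applications

In all three applications, $\rho=\sup$ and $c_n=c$.

Proportional costs are $c(u)=\max_{A\in\mathcal K}A\cdot u$, with $\mathcal K\ni0$ compact and convex. Consider random triples $(A,\xi,A')\in\mathcal K\times E\times\mathcal K$ with
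$$\operatorname{Law}(A)=\operatorname{Law}(A'),\qquad \mathbb E[\xi+A'\mid A]=A.\tag{2.2}$$
Let $\Gamma$ be the set of covariance matrices of $\xi+A'-A$ over these triples. It is nonempty, compact and convex.

**Theorem 3 (proportional costs).** *For every $E$ and $\mathcal K$, and every continuous $F$ of polynomial growth,*
$$\lim_nV_n(F)=\sup_{\mathbb Q}\mathbb E_{\mathbb Q}F(\mathbb S),\qquad \mathbb S^i=S_0^i\exp\big(\mathbb B^i-\tfrac12\langle \mathbb B^i\rangle\big).$$
*The supremum is over laws of continuous martingales $\mathbb B$ starting at $0$ whose quadratic variation has a density with values in $\Gamma$.*

Section 7 also gives a necessary and sufficient condition for $\Gamma$ to equal the set in [BDP], and computes the true variance range in their counterexample.

**Theorem 4 (fixed costs).** *Let $d=1$, $E=\{\pm\sigma\}$ and $c(u)=\kappa1_{u\neq0}+\lambda|u|$, with $\kappa,\lambda\ge0$. Then Theorem 2(a) and (b) apply, with*
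$$G(H)=\begin{cases}\lambda\sigma H+\inf_{m\in\{1,2,\dots\}}\big(\tfrac12m\sigma^2H+\kappa/m\big),&H\ge0,\\[2pt] \min\{0,\ \tfrac12\sigma^2H+\lambda\sigma|H|+\kappa\},&H\le0.\end{cases}$$

The case $\lambda=0$ answers the question in [BD1], including for path-dependent payoffs. The branch $H\ge0$ is then the Hamiltonian of the control problem found there. For $\kappa>0$, the full function $G$ is neither convex nor concave. Also $G(H)\sim\sigma\sqrt{2\kappa H}$ as $H\downarrow0$, so the Hölder exponent in Theorem 1 is sharp.

**Theorem 5 (untruncated quadratic costs).** *Let $d=1$, $E=\{\underline\sigma\le|\xi|\le\overline\sigma\}$ with $\underline\sigma>0$, and $c(u)=\lambda u^2$ with $\lambda>0$. For every bounded continuous $F$ on $C[0,1]$,*
$$\lim_nV_n(F)=\sup_\sigma\mathbb E\Big[F(S^\sigma)-\frac1{4\lambda}\int_0^1a(\sigma_t)^2dt\Big],$$
*where*
$$a(\sigma)=\frac{(\underline\sigma^2-\sigma^2)_+}{2\underline\sigma}+\frac{(\sigma^2-\overline\sigma^2)_+}{2\overline\sigma}.$$
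*Here $dS^\sigma=\sigma S^\sigma d\mathbb W$ for a Brownian motion $\mathbb W$, and $\sigma\ge0$ ranges over bounded progressively measurable processes on Wiener space.*

## 3. Proof of Theorem 1

Choose $b\ge1$ with $|H\xi|\le b$ and $|\xi\cdot H\xi|\le b$ on $E$. Put $\bar c(t)=\sup_{|u|\le t}c(u)$.

The tracking errors after and before the $i$-th trade are $w_i=y_i-HY_i$ and $z_i=w_{i-1}-H\xi_i$. In these variables,
$$\Lambda_N^H=\sum_{i=0}^{N-1}\big(\tfrac12\xi_{i+1}\cdot H\xi_{i+1}-w_i\cdot\xi_{i+1}\big)+\sum_{i=1}^{N-1}c(w_i-z_i).\tag{3.1}$$

We cap the cost at a level $M>1$ and show that a sufficiently high cap is never reached. All constants in Steps 1–4 depend only on $b,E,c,\kappa_0$. **They do not depend on $M$ or $N$.**

**Step 1: an approximate eigenfunction.** Put $c_M=\min(c,M)$ and
$$T\psi(z)=\inf_w\Big\{c_M(w-z)+\rho\big[\tfrac12\xi\cdot H\xi-w\cdot\xi+\psi(w-H\xi)\big]\Big\}.$$
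The operator $T$ acts on bounded functions. It is monotone and commutes with constants, so it is nonexpansive. The oscillation of $T\psi$ is at most $M$.

Let $\theta=1/(NM)$, and let $\psi=T((1-\theta)\psi)$ be the fixed point given by the contraction principle. Set $\lambda_N=\theta\inf\psi$ and $h=(1-\theta)(\psi-\inf\psi)$. Then
$$\inf h=0,\qquad h\le M,\qquad h+\lambda_N\le Th\le h+\lambda_N+1/N.\tag{3.2}$$

Write $\Theta(t)=\sup_{|z|\le t}h(z)$. By (2.1), $Th\ge-b-\kappa_0$, so $\lambda_N\ge-b-\kappa_0-1$. Choosing $w=0$ for $|z|\le b$ gives $\Theta(b)+\lambda_N\le\bar c(b)+b+\Theta(b)$. Hence $|\lambda_N|$ is bounded by a constant.

Choose $w(z)$ attaining $Th(z)$ within $1/N$, and put
$$g(w)=\sup_{\xi\in E}\{-w\cdot\xi+h(w-H\xi)\}\ge r|w|.$$
For a constant $K$ and all $z,w$ we then have
$$h(z)\le c_M(w-z)+g(w)+K,\tag{3.3}$$
$$c_M(w(z)-z)+g(w(z))\le h(z)+K.\tag{3.4}$$

**Step 2: subquadratic growth.** We claim that for every $\beta>0$ there is $C_\beta$ with
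$$h(z)\le\beta|z|^2+C_\beta.\tag{3.5}$$

Take $z_0$ with $h(z_0)\le1$. By (3.4), $r|w(z_0)|\le g(w(z_0))\le K+1$. Using $w=w(z_0)$ in (3.3) gives
$$\Theta(t)\le\bar c\big(t+(K+1)/r\big)+2K+1.$$

Next let $L\ge1$, $t\ge L+b$ and $|z|\le t$. In (3.3), take $w$ on the segment $[0,z]$ with $|w|=(|z|-L-b)_+$. This gives
$$\Theta(t)\le\bar c(L+b)+K+Rt+\Theta(t-L).$$
After at most $t/L$ iterations,
$$\Theta(t)\le\frac tL\big(\bar c(L+b)+K+Rt\big)+\Theta(L+b).$$
Taking $L$ large proves (3.5).

**Step 3: a coarse Lipschitz bound for $\sqrt h$.** We claim that
$$D:=\sup_{z,\zeta}\Big\{h(z+\zeta)-\big(\sqrt{h(z)}+1+|\zeta|\big)^2\Big\}\le C_1.\tag{3.6}$$
The supremum is finite because $h\le M$. The idea is to make at $z+\zeta$ the same trade as at $z$, and to treat every move that is not clearly adverse as if it were adverse.

Fix $z,\zeta$, and write $t=1+|\zeta|$ and $w=w(z)$. Apply (3.3) to the pair $(z+\zeta,w+\zeta)$ and use (3.4). The cost terms cancel, leaving
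$$h(z+\zeta)\le h(z)+2K+g(w+\zeta)-g(w).\tag{3.7}$$

Define $L$ by $2L=2K+1+R+4b+4b^2$. By (3.5) there is $R_0$ such that, whenever $|w|>R_0$ and $\xi'\in E$, the number $p=\sqrt{h(w-H\xi')}$ satisfies
$$4bp\le r|w|/2,\qquad 2Lp+L^2+K\le r|w|/2.\tag{3.8}$$

If $|w|\le R_0$, then (3.5) gives $g(w+\zeta)\le|\zeta|^2+\text{const}$. Since $g(w)\ge0$, the expression in (3.6) is at most a constant $C_1$.

Suppose now that $|w|>R_0$, and fix $\xi\in E$. Set $\xi'=\xi$ if $-w\cdot\xi\ge r|w|/2$, and $\xi'=\xi^w$ otherwise. Let $p=\sqrt{h(w-H\xi')}$ and $e=|H\xi-H\xi'|\le2b$. In both cases the first inequality in (3.8) gives
$$-w\cdot\xi+2pe\le-w\cdot\xi'.$$
By (3.4) and the second inequality in (3.8),
$$h(z)+K\ge g(w)\ge r|w|/2+p^2\ge(p+L)^2+K.$$
Hence $p\le\sqrt{h(z)}-L$. Use the definition of $D$ at the base point $w-H\xi'$:
$$\begin{aligned}
-(w+\zeta)\cdot\xi+h(w+\zeta-H\xi)&\le Rt-w\cdot\xi+D+(p+t+e)^2\\
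&\le(-w\cdot\xi'+p^2)+D+2pt+t^2+(R+4b+4b^2)t\\
&\le g(w)+D+2t\sqrt{h(z)}+t^2-(2K+1).
\end{aligned}$$
Take the supremum over $\xi$ and insert it in (3.7). The expression in (3.6) is then at most $D-1$. Thus $D\le\max(C_1,D-1)$, which proves (3.6).

**Step 4: an invariant sublevel set.** Let $w=w(z)$ and $p=\sqrt{h(w-H\xi^w)}$. By (3.4), $p^2\le h(z)+K-r|w|$. By (3.6), for every $\xi\in E$,
$$h(w-H\xi)\le h(z)+K-r|w|+C_1+2(1+2b)p+(1+2b)^2.$$
By (3.5), the right side is at most $h(z)$ once $|w|$ exceeds a constant $R_1$. For $|w|\le R_1$, the left side is at most a constant $C_2\ge1$.

Start from $z_0$ with $h(z_0)\le1$ and use $w_i=w(z_i)$. Then $h(z_i)\le C_2$ along every path. By (3.4),
$$|w_i|\le(C_2+K)/r,\qquad c_M(w_i-z_i)\le C_2+K.$$
Now fix $M=C_2+K+1$. Then $c=c_M$ at every trade of this strategy.

**Step 5: conclusion.** Backward induction in (3.1) and (3.2) shows that this strategy satisfies
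$$a_N(H)\le\rho^{(N)}[\Lambda_N^H]\le h(z_0)+N\lambda_N+2\le N\lambda_N+3.$$
For any horizon $N'$ and any strategy, iterate $Th\ge h+\lambda_N$ starting from $z_0=w_0$. Since $c\ge c_M$ and $0\le h\le M$, this gives
$$a_{N'}(H)\ge N'\lambda_N-M.$$

It follows that $\liminf_{N'}a_{N'}/N'\ge\lambda_N\ge(a_N-3)/N$ for all $N$. So $G(H)$ exists, $\lambda_N\le G(H)$, and $\lambda_N\to G(H)$. The last two displays now give (i) and (ii).

Each $a_N$ is nondecreasing, and $|a_N(H)-a_N(H')|\le N^2R^2|H-H'|$. Hence $G$ is nondecreasing and
$$|G(H)-G(H')|\le2C/N+NR^2|H-H'|.$$
Optimizing over $N$ gives the Hölder bound.

Finally, if $c$ is Lipschitz, the expression minimized in $Th(z)$ is Lipschitz in $z$, uniformly in $w$. So $w(z)$ can be chosen constant on the cubes of a fine grid. ∎

## 4. A discrete maximum principle

Let $F$ be bounded, and put $B=\sup|F|+\kappa_0$. A *node* at date $k$ is a sequence $\omega\in E^k$. Its *location* is $(k/n,X_k)$, and $\varphi(\omega)$ denotes the value of $\varphi$ there.

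Let $W(\omega,\gamma)$ be the value at $\omega$ with pre-trade holdings $\gamma$. At date $n$ it is $F$, plus the liquidation cost if that is charged. At earlier dates,
$$W(\omega,\gamma)=\inf_{\gamma'}\Big\{\varepsilon^2c_n\big(S_k\circ(\gamma'-\gamma)/\varepsilon\big)+\varepsilon^2\rho\big[\varepsilon^{-2}\big(W(\omega\xi,\gamma')-\gamma'\cdot\Delta S\big)\big]\Big\}.$$

Put $\overline W(\omega)=W(\omega,0)$ and $\underline W(\omega)=\inf_\gamma W(\omega,\gamma)$. Holding nothing gives the first inequality below, and an adverse move gives the second:
$$\overline W(\omega)\le\sup_\xi\overline W(\omega\xi),\qquad \underline W(\omega)\ge\inf_\xi\underline W(\omega\xi)-\kappa_0\varepsilon^2.\tag{4.1}$$
Thus $-B\le\underline W\le\overline W\le B$.

An adverse move loses at least $\varepsilon r|S_k\circ\gamma'|/2$. So for fixed $n$, near-minimizers $\gamma'$ stay bounded when $\gamma$ does. The recursion therefore yields the multistep dynamic programming principle over bounded strategies, and $V_n(F)=\overline W(\emptyset)$.

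We also need a coercivity bound. For fixed $N$, bounded $H$ and any cost function,
$$\rho^{(N)}[\Lambda_N^H(y)]\ge\|y\|/C_N-C_N,\tag{4.2}$$
with $C_N$ independent of the cost function. To see this, let $D=\sup(-\sum y_i\cdot\xi_{i+1})$. Following any path to date $i$ and then making adverse moves gives $r\|y_i\|\le D+R\sum_{l<i}\|y_l\|$. Induction bounds $\|y\|$ by a multiple of $D$, and (4.2) follows.

**Proposition 6.** *Given $K,\theta>0$, there is a sequence $o_n\to0$ with the following property for large $n$. Let $\|\varphi\|_{C^3}\le K$, and let $\mathcal L\varphi\le-\theta$ on a set $Q\subset[0,1]\times\mathbb R^d$. Let $\omega$ be a node at date $k$ located in $Q$, and let $k\le k'\le n$. Then $\omega$ has a descendant $\omega'$, at a date at most $k'$, such that:*

1. *$(\overline W-\varphi)(\omega)\le(\overline W-\varphi)(\omega')+o_n$;*
2. *the path from $\omega$ to $\omega'$ stays within distance $o_n$ of $Q$;*
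3. *either $\omega'$ is at date $k'$, or it lies within $o_n$ of $([0,1]\times\mathbb R^d)\setminus Q$.*

*If instead $\mathcal L\varphi\ge\theta$ on $Q$, the same holds with $\varphi-\underline W$ in place of $\overline W-\varphi$.*

*Proof.* Take $C$ from Theorem 1 and $b$ from Section 3, valid for all the matrices $H_\varphi$. Put $C'=C+b+1$, and fix $N$ with
$$N\theta\ge C+\bar c(C+C')+2.$$
All error terms below are uniform in the node and in $\varphi$.

*Expansion over a block of $N$ steps.* At a node $\omega$ at date $k$, write $p=D\varphi(\omega)$ and $H=H_\varphi(\omega)$. Index the following moves from $1$. Write
$$S_{k+i}=S_k\circ(1+\varepsilon\tilde Y_i),\qquad S_k\circ\gamma_{k+i}=p+\varepsilon\tilde y_i.$$
Then $\tilde Y_i=Y_i+o(1)$. Define
$$y_0=\tilde y_0,\qquad y_i-y_{i-1}=(1+\varepsilon\tilde Y_i)\circ(\tilde y_i-\tilde y_{i-1}).$$
This is a bijection between bounded strategies, and $\|y-\tilde y\|=O(\varepsilon)\|y\|$. For $1\le i<N$, the trade at date $k+i$ costs *exactly* $\varepsilon^2c_n(y_i-y_{i-1})$. So no continuity of the cost is needed.

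Let $\omega'$ be the node at the end of the block. Taylor's formula gives
$$\varphi(\omega')-\varphi(\omega)=\varepsilon p\cdot\tilde Y_N+\varepsilon^2\big(N\partial_t\varphi(\omega)+\tfrac12Y_N\cdot HY_N+o(1)\big).$$
The gains are $\varepsilon p\cdot\tilde Y_N+\varepsilon^2\sum\tilde y_i\cdot(\tilde Y_{i+1}-\tilde Y_i)$. Counting costs at dates $k+1,\dots,k+N-1$ only, we obtain
$$\frac{\varphi(\omega')-\varphi(\omega)-\text{gains}+\text{costs}}{\varepsilon^2}=N\partial_t\varphi(\omega)+\Lambda^{H}_{N,n}(y)+o(1)(1+\|y\|),\tag{4.3}$$
where $\Lambda^H_{N,n}$ is $\Lambda_N^H$ with $c_n$ in place of $c$.

*The case $\mathcal L\varphi\ge\theta$.* Apply $\rho^{(N)}$ to (4.3) and minimize over $y$. By (4.2), only strategies bounded by a fixed constant matter. On these, $\Lambda^H_{N,n}=\Lambda^H_N+o(1)$. If $\omega$ is located in $Q$, Theorem 1(i) shows that the infimum is at least $N\theta-C-o(1)\ge1$.

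Discard the nonnegative cost at date $k$. Dynamic programming then gives
$$(\underline W-\varphi)(\omega)\ge\inf_{\omega'}(\underline W-\varphi)(\omega')+\varepsilon^2.$$
So some descendant $N$ steps later has no larger value of $\underline W-\varphi$. Repeat this until the node is outside $Q$ or fewer than $N$ steps remain before $k'$. In the latter case, finish with (4.1).

*The case $\mathcal L\varphi\le-\theta$.* Put
$$W^\varphi(\omega)=\sup\{W(\omega,\gamma):|S_k\circ\gamma-D\varphi(\omega)|\le C'\varepsilon\}.$$
From any such holdings, use the strategy $y$ of Theorem 1(ii). The first trade costs at most $\varepsilon^2(\bar c(C+C')+o(1))$. At the end of the block,
$$S_{k+N}\circ\gamma_{k+N-1}-D\varphi(\omega')=\varepsilon(y_{N-1}-HY_N)+o(\varepsilon).$$
This has norm at most $C'\varepsilon$. For $\omega$ located in $Q$, (4.3) and the choice of $N$ therefore give
$$(W^\varphi-\varphi)(\omega)\le\sup_{\omega'}(W^\varphi-\varphi)(\omega')-\varepsilon^2.\tag{4.4}$$

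It remains to pass between $W^\varphi$ and $\overline W$. Choose $L_n\to\infty$ so slowly that $\varepsilon\sup_{|u|\le L_n^2}c_n(u)\to0$. Put $l=\lceil1/(\varepsilon L_n)\rceil$, so that $\varepsilon l\to0$.

For $0\le i<l$, hold the money amounts $\chi_iD\varphi$, with $D\varphi$ evaluated at the current node. Take $\chi_i=(i+1)/l$ to build the position, or $\chi_i=1-(i+1)/l$ to unwind it. Each argument of $c_n$ is $O(L_n)$, so the total cost is $o(1)$. The gains and the change in $\varphi$ are $O(\varepsilon l)$. After building, the money position differs from $D\varphi$ by at most $(b+1)\varepsilon$. Taking suprema over descendants $l$ steps later, we get
$$\overline W(\omega)\le\sup_{\omega'}W^\varphi(\omega')+o(1),\qquad W^\varphi(\omega)\le\sup_{\omega'}\overline W(\omega')+o(1).$$

If $k'-k<2l$, use only (4.1). Otherwise, build the position, and apply (4.4) as long as the node is in $Q$ and at least $N+l$ steps remain. Then unwind. If the blocks stopped for lack of time, use (4.1) to reach $k'$. Outside the blocks, the location changes by $O(\varepsilon(l+N))=o(1)$. This proves 1–3. ∎

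**Lemma 7 (short times).** *For each $\alpha>0$ there is $C_\alpha$ with the following property for large $n$. Let $\omega$ be at date $k\le k'\le n$, with $k'-k\le n/C_\alpha$. Then some descendant $\omega'$ at date $k'$, reached along a path with $|X-X(\omega)|\le\alpha$, satisfies*
$$\overline W(\omega)\le\overline W(\omega')+C_\alpha(k'-k)/n+o(1).$$
*The same holds with $-\underline W$ in place of $\overline W$.*

*Proof.* Take a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi(x)=2B+2$ for $|x|\ge\alpha/4$. Let
$$\varphi(t,x)=\chi(x-X(\omega))-C_\alpha(t-k/n),$$
with $C_\alpha$ so large that $\mathcal L\varphi\le-1$ and $\mathcal L(-\varphi)\ge1$. Apply Proposition 6 on $Q=\{|x-X(\omega)|\le\alpha/2\}$.

If $\omega'$ were near the complement of $Q$, we would have $\overline W(\omega)\le B-(2B+2)+1+o_n<-B$. So $\omega'$ is at date $k'$, and the claim follows. For $-\underline W$, use $-\varphi$. ∎

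## 5. Proof of Theorem 2(a)

Since $G$ need not be convex or globally Lipschitz, we compare the discrete values with the $v_j$ directly, one grid interval at a time. The next lemma keeps the error on each interval small relative to its length. Write $\mathsf D=\{|x|<\delta\}$.

**Lemma 8.** *Given $A,B,\delta,\eta>0$, there is $\tau_0>0$ such that the following holds for $\tau\le\tau_0$. Let $u$ be upper semicontinuous and $v$ lower semicontinuous on $[0,\tau]\times\overline{\mathsf D}$, both bounded by $B$ in absolute value. Suppose they are respectively a viscosity subsolution and supersolution of $\mathcal Lu=0$ in $(0,\tau)\times\mathsf D$. Suppose also that*
$$u(\tau,x)-v(\tau,y)\le q(x-y)\qquad(x,y\in\mathsf D),$$
*where $q(\zeta)=a+A|\zeta-e|^2$, $a\ge0$ and $e\in\mathbb R^d$. Then*
$$\limsup_{t\downarrow0,\ x,y\to0}\,[u(t,x)-v(t,y)]\le q(0)+\eta\tau.$$

*Proof.* Choose a smooth $\chi\ge0$ that vanishes for $|x|\le\delta/2$ and equals $2B$ for $|x|\ge\delta$. Let $\varpi$ be the modulus of continuity of $G$ on the ball of radius
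$$6A+2\sqrt{2AB}+\sup|H_\chi|+1.$$
It is bounded. Put $K=4\delta^{-2}\sup\varpi$ and
$$\psi(t,x)=\chi(x)+(\tau-t)(K|x|^2+\eta/2).$$
Choose $\tau_0$ so that $s=\tau_0K(2+2\delta)$ satisfies $s\le1$ and $\varpi(s)\le\eta/2$. Then $|H_\psi-H_\chi|\le s$ on $\mathsf D$. Treating $|x|\le\delta/2$ and $|x|>\delta/2$ separately gives
$$\varpi(|H_\psi(t,x)|)\le K|x|^2+\eta/2=-\partial_t\psi(t,x).\tag{5.1}$$

Suppose that for some $\alpha>0$ the function
$$u(t,x)-v(t,y)-q(x-y)-\psi(t,x)-\psi(t,y)-\alpha/t$$
has a positive maximum. It is attained at a point with $0<t<\tau$ and $x,y\in\mathsf D$. There $q(x-y)\le2B$, so $p=Dq(x-y)$ satisfies $|p|\le2\sqrt{2AB}$.

Apply the parabolic theorem on sums [CIL, Theorem 8.3] to $u-\psi$ and $v+\psi$. It supplies matrices $Z\le Z'$ with $|Z|,|Z'|\le6A$, and numbers $a_1,a_2$ with $a_1-a_2=-\alpha/t^2$, such that
$$a_1+\partial_t\psi(t,x)+G\big(Z-\operatorname{diag}p+H_\psi(t,x)\big)\ge0,$$
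$$a_2-\partial_t\psi(t,y)+G\big(Z'-\operatorname{diag}p-H_\psi(t,y)\big)\le0.$$
Subtract, and use (5.1) and the monotonicity of $G$. This gives $0\le-\alpha/t^2$, a contradiction.

Letting $\alpha\downarrow0$ proves the lemma, because $2\psi(0,0)=\eta\tau$. ∎

**Setup.** Fix $\eta>0$. Since $f$ is bounded and uniformly continuous, there are $\delta,A>0$ with
$$|f(x)-f(x')|\le\eta+\tfrac A2(\|x-x'\|-3\delta)_+^2.\tag{5.2}$$
Take $\tau_0$ from Lemma 8 for $(2A,B,\delta,\eta)$. Fix any $m$ with $\tau=1/m\le\tau_0$, and let $k_j=\lfloor nj/m\rfloor$.

Call a node *good* if $|X_i-X_{k_j}|\le\delta$ whenever $k_j\le i\le k_{j+1}$ along its history. For a good terminal node and large $n$, the path $\log S$ is within $3\delta$ of the polygon through the points $(j/m,X_{k_j})$.

By translation invariance and comparison, all $v_j$ have the modulus of continuity of $f$. They are bounded by $B$, since $-\kappa_0\le G(0)\le0$.

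For $\mu\ge0$, define
$$\Psi(\mu,z)=|z|^2+(\mu-|z|)_+^2=\min_{|e|\ge\mu}\big(|z|^2+|z-e|^2\big).$$
Then
$$\Psi(\mu,z)\ge\mu^2/2,\qquad \Psi(\max(\mu,|z|),z)=\Psi(\mu,z).\tag{5.3}$$

**Induction.** Put $\eta_j=\eta+\eta(m-j)/m$. We prove by backward induction on $j$ that
$$\limsup_n\ \sup_{\omega,y}\Big\{\overline W(\omega)-v_j(y)-A\Psi\Big(\max_{i\le j}|X_{k_i}-y_i|,\ X_{k_j}-y_j\Big)\Big\}\le\eta_j.\tag{5.4}$$
Here $\omega$ ranges over good nodes at date $k_j$, and $y=(y_0,\dots,y_j)$ is arbitrary. For $j=m$, this follows from (5.2) and (5.3).

Assume (5.4) for $j+1$. Take $(\omega_n,y^n)$ realizing the upper limit for $j$ along a subsequence, and call the arguments of $\Psi$ there $(\mu_n,z_n)$. If $A\Psi(\mu_n,z_n)>2B$ infinitely often, there is nothing to prove. So we may assume $(\mu_n,z_n)\to(\mu,z)$.

The solutions
$$v^n(t,y)=P_{\tau-t}[v_{j+1}(y^n,\cdot)](y_j^n+y)$$
have a common spatial modulus. Comparison with smooth barriers gives a common modulus in time. Along a further subsequence they converge locally uniformly to a solution $v$.

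For $(t,x)\in[0,\tau]\times\overline{\mathsf D}$, let $u(t,x)$ be the largest subsequential limit of $\overline W(\omega_n')$. Here $\omega'_n$ ranges over good descendants of $\omega_n$ at dates $k\in[k_j,k_{j+1}]$, with
$$\big((k-k_j)/n,\ X(\omega_n')-X(\omega_n)\big)\to(t,x).$$
Every $(t,x)$ arises in this way. Indeed, by (2.1) the log-price can be steered along any segment in $O(1/\varepsilon)$ steps, and then kept within $O(\varepsilon)$ of a point. The function $u$ is upper semicontinuous and bounded by $B$.

*The function $u$ is a subsolution.* Otherwise there is a smooth $\varphi$ such that $u-\varphi$ has a strict maximum at the centre of a small closed ball $Q\subset(0,\tau)\times\mathsf D$ on which $\mathcal L\varphi\le-\theta<0$. Take nodes realizing $u$ at the centre. Translate $\varphi$ and $Q$ by the location of $\omega_n$, and apply Proposition 6 with $k'=k_{j+1}$.

The resulting descendants are good and approach $\partial Q$. At a limit point, $u-\varphi$ is at least its value at the centre. This contradicts strictness.

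*Terminal values.* Let $x,y\in\mathsf D$, and take nodes realizing $u(\tau,x)$. Lemma 7, with $\alpha<\delta-|x|$, extends them to good nodes at date $k_{j+1}$. Apply the induction hypothesis with $y_{j+1}=y_j^n+y$, use the identity in (5.3), and let $\alpha\downarrow0$. This gives
$$u(\tau,x)-v(\tau,y)\le\eta_{j+1}+A\Psi(\mu,z+x-y).$$

*Comparison.* Let $e$ attain the minimum defining $\Psi(\mu,z)$. The right side of the last display is at most $q(x-y)$, where
$$q(\zeta)=\eta_{j+1}+A\big(|z+\zeta|^2+|z+\zeta-e|^2\big).$$
This quadratic has the form required in Lemma 8, with coefficient $2A$. Also $q(0)=\eta_{j+1}+A\Psi(\mu,z)$.

Lemma 7, applied at $\omega_n$, gives for small $\alpha$ and then small $t$
$$\limsup_n\overline W(\omega_n)\le\max_{|x|\le\alpha}u(t,x)+C_\alpha t.$$
Let $t\downarrow0$ and then $\alpha\downarrow0$. By Lemma 8,
$$\limsup_n\overline W(\omega_n)-v(0,0)\le\eta_{j+1}+\eta\tau+A\Psi(\mu,z).$$
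Since $v_j(y^n)\to v(0,0)$, this is (5.4) for $j$.

**Conclusion.** The same induction proves (5.4) with $v_j(y)-\underline W(\omega)$ in place of $\overline W(\omega)-v_j(y)$. One takes the smallest subsequential limits of $\underline W$, which form a supersolution by the second half of Proposition 6. One then uses the second half of Lemma 7, and applies Lemma 8 with the PDE solution as the subsolution.

Take $j=0$ and $y_0=X_0$. Since $\underline W(\emptyset)\le\overline W(\emptyset)=V_n(F)$,
$$\limsup_n|V_n(F)-\mathcal E_m(F)|\le2\eta\qquad\text{for all }m\ge1/\tau_0.$$
As $\eta$ is arbitrary, both sequences converge to the same limit. ∎

## 6. Proof of Theorem 2(b)

**Duality for proportional costs.** We use the following fact, with price process $P=S$ or $P=Y$. Suppose trading is allowed at a set of dates containing the first and the last, with zero initial and final holdings. Suppose a trade $v$ at date $k$ costs $\max_{A\in\mathcal K_k}A\cdot v$, for uniformly bounded adapted compact convex sets $\mathcal K_k\ni0$. Then the superreplication price of a bounded $Z$ is
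$$\sup\mathbb E_{\mathbb Q}Z.\tag{6.1}$$
The supremum is over finitely supported $\mathbb Q$ admitting adapted $A_k\in\mathcal K_k$ for which $P_k+A_k$ is a $\mathbb Q$-martingale along the trading dates.

For finite $E$ this is the classical duality [JK], which follows from the finite-dimensional minimax theorem. For general $E$, fix a finite $E_0\subset E$ with $0$ interior to its convex hull, and take a capital above (6.1). On every finite subtree with moves $E'\supset E_0$ there is a superhedge with that capital. The argument for (4.2) bounds its holdings independently of $E'$. Each path imposes a closed constraint, so Tychonoff's theorem gives one bounded strategy that works on all paths.

**An auxiliary hedge.** Fix $N$. Let $\Pi_n$ be the superreplication price for the cost function $C_*|u|$, with final liquidation, when trading is restricted to multiples of $N$ and to date $n$. Adding such a hedge to any strategy gives, by the hypothesis on $c_n$,
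$$V_n(F+Z)\le V_n(F)+\Pi_n(Z)+C_*(1/N+2/n).\tag{6.2}$$

Let $[\cdot]_{1/4}$ be the Hölder seminorm, and put
$$\Xi(S)=1+\|S\|^{p+1}+|\log S(0)|+[\log S]_{1/4}.$$
Its sublevel sets are compact. We claim that $\limsup_n\Pi_n(\Xi)=:C_N'<\infty$.

Under any measure in (6.1), the martingale $M=S+A$ satisfies $M^i/S^i=1+O(\varepsilon)$ at trading dates. Its relative increments are therefore $O(\varepsilon)$, with constants depending on $N$. Each positive moment of $M^i$ grows by a factor at most $1+O(\varepsilon^2)$ per date. Doob's inequality then bounds $\mathbb E\|S\|^{p+1}$ uniformly.

Also, $\log M^i$ is a martingale with increments $O(\varepsilon)$ plus a drift with increments $O(\varepsilon^2)$. Burkholder's inequality and linear interpolation give
$$\mathbb E|\log S(t)-\log S(t')|^8\le\text{const}\,|t-t'|^4.$$
Kolmogorov's criterion bounds $\mathbb E[\log S]_{1/4}$, proving the claim.

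**Approximation.** Payoffs $F_j$ as in the theorem exist. For example, take
$$F_j(S)=\inf_{S'}\big\{\max(-j,\min(F(S'),j))+j^2\|\log S-\log S'\|\big\}.$$
For any such sequence, $\theta_j=\sup|F-F_j|/\Xi\to0$. Applying (6.2) in both directions gives
$$\limsup_n|V_n(F)-\mathcal E(F_j)|\le\theta_jC_N'+C_*/N.$$
Let $j\to\infty$ and then $N\to\infty$. ∎

## 7. Proportional costs

### Proof of Theorem 3

We first show that
$$G(H)=\tfrac12\max_{a\in\Gamma}\operatorname{tr}(aH).\tag{7.1}$$

Apply (6.1) to $a_N(H)$, with $\mathcal K_0=\mathcal K_N=\{0\}$ and $\mathcal K_i=\mathcal K$ otherwise. For a dual martingale $M=Y+A$,
$$\mathbb E[Y_N\cdot HY_N]=\sum_{i=1}^N\mathbb E[\Delta M_i\cdot H\Delta M_i].$$
Let $I$ be independent and uniform on $\{0,\dots,N-1\}$. Since $A_0=A_N=0$, the triple $(A_I,\xi_{I+1},A_{I+1})$ satisfies (2.2). Hence $a_N(H)\le\frac N2\max_\Gamma\operatorname{tr}(aH)$.

Conversely, take a triple satisfying (2.2), with covariance $a$. Iterating the conditional law of $(\xi,A')$ given $A$ produces a stationary sequence $(A_i,\xi_{i+1})$. Then $Y+A$ is a martingale whose increments have covariance $a$.

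Take the Borel strategy $y$ of Theorem 1(ii). Summation by parts gives
$$\mathbb E\sum_{i<N}y_i\cdot\xi_{i+1}=\mathbb E\Big[y_0\cdot A_0+\sum_{i=1}^{N-1}(y_i-y_{i-1})\cdot A_i-y_{N-1}\cdot A_N\Big].$$
Now $c(u)\ge u\cdot A_i$ and $\mathbb E|y_{N-1}|=O(\sqrt N)$. Therefore
$$NG(H)+C\ge\mathbb E\Lambda_N^H(y)\ge\tfrac N2\operatorname{tr}(aH)-O(\sqrt N).$$
This proves (7.1).

We now use a standard result of stochastic control [NN]. Take the supremum of expectations over continuous semimartingale laws whose drift and covariance densities lie in a fixed compact set. This supremum satisfies dynamic programming, and for bounded Lipschitz terminal data it is the viscosity solution of the associated Bellman equation.

For the set $\{(-\frac12(a_{ii})_i,a):a\in\Gamma\}$, that equation is $\mathcal Lu=0$, by (7.1). Hence $\mathcal E_m(F)$ is the supremum over $\mathbb Q$ of the expected value of $f$ on the polygonal interpolation of $\log\mathbb S$.

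Since $\Gamma$ is bounded, $\sup_{\mathbb Q}\mathbb E_{\mathbb Q}\Xi(\mathbb S)<\infty$. We may therefore let $m\to\infty$ for regular $F$, and then approximate as in Section 6. ∎

### When is the formula of Bank, Dolinsky and Perkkiö valid?

Under (2.2), $\mathbb E\xi=0$, and the covariance of $\xi+A'-A$ equals
$$\mathbb E[(\xi+A')(\xi+A')^\top]-\mathbb E[AA^\top]=\mathbb E[\xi\xi^\top+\xi A'^\top+A'\xi^\top].\tag{7.2}$$
Let $\Gamma^0\supset\Gamma$ be the set of matrices on the right side of (7.2) when only $\xi\in E$, $A'\in\mathcal K$ and $\mathbb E\xi=0$ are required.

In [BDP], $E=\{\sigma v_j^\top\}$ for the vertices $v_j$ of a regular simplex, and $\mathcal K=\prod_i[-\kappa_i^-,\kappa_i^+]$. Conditioning on $\xi$ shows that $\Gamma^0$ is exactly their volatility set.

**Proposition 9.** *Let $E=\{e_0,\dots,e_d\}$ be the vertices of a simplex. Then $\Gamma=\Gamma^0$ if and only if the following holds. Whenever $H$ is symmetric and each function $A\mapsto A\cdot He_i$ has a unique maximizer $A_i$ on $\mathcal K$,*
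$$A_i\in\operatorname{conv}\{e_j+A_j:0\le j\le d\}\qquad\text{for all }i.\tag{7.3}$$

*Proof.* Such $H$ are dense, because $c$ is differentiable almost everywhere and each linear map $H\mapsto He_i$ is onto. So it suffices to compare the support functions of $\Gamma$ and $\Gamma^0$ at these $H$.

There is exactly one centred law on $E$, and it charges every vertex. By (7.2), the support functions agree at $H$ exactly when some triple satisfying (2.2) has $A'=A_j$ on $\{\xi=e_j\}$ for all $j$.

If such a triple exists, $A$ takes each value $A_i$ with positive probability. Conditioning on $A=A_i$ gives (7.3).

Conversely, (7.3) provides a stochastic matrix with $A_i=\sum_j\pi_{ij}(e_j+A_j)$. Let $(I,J)$ be consecutive states of a stationary chain with this matrix. Then $(A_I,e_J,A_J)$ is the required triple. ∎

### Their counterexample

In the counterexample of [BDP],
$$E=\{(0,\sqrt2),\ (\pm\sqrt6/2,-\sqrt2/2)\},\qquad\mathcal K=\{0\}\times[0,3\sqrt2/4].$$
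Their formula gives the range $[0,2]$ for the variance $a_{22}$. They prove that the true lower endpoint is at least $1/24$. **The true range is $[1/6,2]$.**

To see this, measure the second coordinate in units of $\sqrt2/2$. Then $A\in[0,3/2]$, and $\xi$ equals $2$ ("up", probability $1/3$) or $-1$ ("down"). Put
$$U=\mathbb E[A'1_{\rm up}],\qquad D=\mathbb E[(\tfrac32-A')1_{\rm down}].$$
By (7.2), the variance is $4U+2D\le4$.

Pointwise, $(\frac32-A')1_{\rm down}\ge\frac12-(\xi+A')$, and the left side is nonnegative. Conditioning on $A$ and using (2.2) gives
$$D\ge\mathbb E(\tfrac12-A)_+=\mathbb E(\tfrac12-A')_+\ge\tfrac16-U.$$
So the variance is at least $1/3$.

Equality holds for the following triple. Let $A$ be uniform on $\{0,1,\frac32\}$, with up-probabilities $0,\frac13,\frac23$ in these three states. Let $A'=0$ after an up move and $A'=\min(A+1,\frac32)$ after a down move.

The value $4$ is attained with $A'=\frac32 1_{\rm up}$, by the Markov chain construction in Proposition 9. In both cases, give the two down moves equal conditional probability. Returning to the original units halves the variances.

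## 8. Fixed and quadratic costs

### Proof of Theorem 4

The cost satisfies the hypothesis of Theorem 2(b). Replacing $(H,\lambda)$ by $(\sigma^2H,\lambda/\sigma)$ reduces the computation to $\sigma=1$. Clearly $G(0)=0$.

*Upper bounds.* For $H>0$, resetting $y_i$ to $HY_i$ every $m$ steps loses at most $\frac12Hm^2+\lambda Hm+\kappa$ per block. For $H<0$, resetting at every step gives $G(H)\le\frac12H+\lambda|H|+\kappa$, and $y\equiv0$ gives $G(H)\le0$.

*Lower bounds.* Take the strategy of Theorem 1(ii), whose tracking errors are bounded. Evaluate (3.1) along the path $\xi_{i+1}=-\operatorname{sign}w_i$, with $\operatorname{sign}0=1$.

Let $H>0$. Between trades, $|w|$ grows by $H$ per step. A stretch of $m$ steps starting with error $w$ therefore contributes
$$\sum_{i<m}\big(\tfrac12H+|w|+iH\big)\ge\tfrac12Hm^2.$$
The trade that ends it, to a new error $w'$, costs at least $\kappa+\lambda(|w|+mH-|w'|)$. The terms $|w|-|w'|$ telescope, and the last stretch has bounded length. Hence
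$$\Lambda_N^H\ge N\Big(\lambda H+\inf_m\big(\tfrac12mH+\kappa/m\big)\Big)-O(1).$$

Let $H=-a<0$. Since $G$ is nondecreasing in the cost function, it suffices to treat $\kappa+\lambda a\le a/2$. Then $\lambda\le1/2$. Put
$$h(z)=\min\{(1-\lambda)|z|,\ \kappa+\lambda|z|\}.$$
We have $\lambda|z|\le h(z)\le\kappa+\lambda|z|$, so $c(w-z)\ge h(z)-h(w)$.

After the adverse move from $w$, the error $z'$ satisfies $|w|+|z'|\ge a$. We claim that
$$|w|+h(z')-h(w)\ge\kappa+\lambda a.$$
If $h(z')=\kappa+\lambda|z'|$, this follows from $h(w)\le(1-\lambda)|w|$. If $h(z')=(1-\lambda)|z'|$, use $h(w)\le\kappa+\lambda|w|$. The left side is then at least $(1-\lambda)a-\kappa\ge\kappa+\lambda a$.

Summing these inequalities in (3.1) gives $\Lambda_N^H\ge N(-\frac12a+\kappa+\lambda a)-O(1)$. ∎

### Proof of Theorem 5

Let $c^L$ equal $\lambda u^2$ for $|u|\le L/(2\lambda)$, continued with slope $\pm L$ outside that interval. Consider logarithmic returns without a liquidation charge. The scaling theorem of [BDG] states that the prices $V_n^L(F)$ for the cost $c^L$ converge to $U_L(F)$, the supremum in Theorem 5 restricted to controls with $a(\sigma_t)\le L$. As $L\to\infty$, $U_L(F)$ increases to the full supremum $U(F)$.

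Suppose first that $F$ is also regular. Choose $L_n\to\infty$ so slowly that $V_n^{L_n}(F)-U_{L_n}(F)\to0$. The costs $c^{L_n}$ converge to $c$ locally uniformly. By Theorem 2(a), $V_n^{L_n}(F)$ and $V_n(F)$ have the same limit, which is therefore $U(F)$.

For general $F$, choose uniformly bounded Lipschitz functionals $F_j^-\uparrow F$ and $F_j^+\downarrow F$, each constant outside a bounded subset of $C[0,1]$. Inf- and sup-convolution followed by a cutoff provide them. They are regular, so
$$U(F_j^-)\le\liminf_nV_n(F)\le\limsup_nV_n(F)\le U(F_j^+).$$

In all these suprema, only controls with expected penalty below a fixed constant matter. For such controls, $\mathbb E\int_0^1\sigma_t^4dt$ is uniformly bounded. By Cauchy–Schwarz, the processes $\int_0^\cdot\sigma_t^2dt$ are tight. By time change of Brownian motion, so are the $S^\sigma$.

Dini's theorem gives $F_j^\pm\to F$ uniformly on compact sets. Hence $U(F_j^\pm)\to U(F)$. ∎
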